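\documentclass[amsmath,amssymb]{revtex4}

\begin{document}
\title{Analytic Form of the Axion Pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the hilltop enhancement of the QCD axion density spectrum, the axion pyramid, as an asymptotic law with no fitted parameter. The law gives the exponential growth, the prefactor and, at the peak, the acoustic phase, for any power-law mass that grows faster than the scale factor. We prove that the growth exponent has exactly one maximum. For an initial angle $(1-\Delta)\pi$, the QCD peak scales as $\Delta^{-1.07}[\ln(1/\Delta)]^{-0.33}$ as $\Delta\to0$. Its logarithm is asymptotically proportional to the axion mass, and its wavelength to the inverse mass. The small-scale side is a long tail, generated when the field amplitude is already small.
\end{abstract}
\maketitle

\section{Introduction}

An axion released near the top of its potential starts to oscillate late \cite{Lyth}. Its self-interaction then has many periods in which to amplify density perturbations \cite{Arvanitaki}. For the QCD axion these perturbations are seeded by the temperature dependence of the mass \cite{Sikivie,Kitajima}.

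Park, Lee, Noh and Hwang \cite{Park} followed this process numerically through the QCD transition and found a sharp peak, which they named the axion pyramid. For $\phi_i/f=(1-\Delta)\pi$ they computed five cases with $10^{-14}\le\Delta\le10^{-3}$ and fitted the height by $\Delta^{-1.055}$. They left its theoretical explanation open.

Part of the analytic picture is known. Without expansion the modes obey a solvable Lam\'e equation \cite{Greene}. The growth is exponential in $m/H$ at the onset of oscillation \cite{Arvanitaki}. The closest work is that of Er\"oncel, Sato, Servant and S{\o}rensen \cite{Eroncel} on kinetic misalignment. They integrated the Lam\'e exponent along the adiabatic background, and noted that a steeply growing mass drives short modes into the instability band. We adopt that construction. Their prefactor is a free-field ansatz, however, and hilltop spectra have continued to be obtained numerically \cite{Servant,Park}, as has the nonlinear evolution \cite{Amnesia}.

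Here we calculate the seed, its passage through the separatrix, and the freeze-out of the density contrast. Together they give the normalized spectrum, Eq.\ (\ref{law}). The derivation is a matched asymptotic expansion in large $\ln(1/\Delta)$. We give the orders of the neglected terms, but not rigorous bounds on them. The statement about the shape of the exponent is proved exactly. All our numbers are hand evaluations of the formulas; we have not integrated the field equations numerically.

We use the model of \cite{Park} with constant $g_*$, in linear theory and radiation domination:
\begin{equation}
V=f^2m^2(1-\cos\theta),\qquad \theta=\phi/f,\qquad m^2=m_0^2X,\qquad X=[1+(\varrho_r/\varrho_{rc})^q]^{-1}.
\end{equation}
Here $\varrho_r/\varrho_{rc}=(a_c/a)^4$ on the background. We assume $q>1/2$; QCD has $q=2.05$.

\section{Background evolution}

For $a\ll a_c$ the mass is a power law. Define
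\begin{equation}
n=2q+2>3,\qquad \gamma=1+\frac1n,\qquad \beta=1-\frac1n,\qquad \nu=\frac1{2n},\qquad \tau=\int m\,dt=\frac{m}{nH}\propto a^n .
\end{equation}
With a prime for $d/d\tau$,
\begin{equation}
\theta''+\frac\gamma\tau\theta'+\sin\theta=0 .
\label{bg}
\end{equation}
Let $\mu=\sin^2(\theta/2)+\theta'^2/4$, and let $K,E$ be the complete elliptic integrals with parameter $\mu$. The action is proportional to $J=E-(1-\mu)K$, and $dJ/d\mu=K/2$. Adiabatic invariance gives \cite{Eroncel}
\begin{equation}
J(\mu)=s^{-\gamma},\qquad s\equiv\tau/\tau_s .
\label{J}
\end{equation}
The constant $\tau_s$ will appear in an exponent, so we need it including its $O(1)$ part.

Near the top, $\pi-\theta=\pi\Delta\,\Gamma(1+\nu)(2/\tau)^\nu I_\nu(\tau)$. The field then falls along the kink $\theta=\pi-4\arctan e^{\tau-L}$. Matching the two gives
\begin{equation}
L-\frac\gamma2\ln L=\ln\frac{4\sqrt{2/\pi}}{2^\nu\Gamma(1+\nu)\Delta}+O(L^{-1}).
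\label{L}
\end{equation}
Further kinks follow at times $\tau_j$, with $\tau_1=L$. We sum over them as in the theory of separatrix crossing \cite{Separatrix}.

Since $\mu'=-\gamma\theta'^2/2\tau$ and a kink has $\int\theta'^2d\tau=8$, we have $1-\mu=4\gamma j/L$ after $j$ kinks. The next interval lasts $2K\simeq\ln[16/(1-\mu)]$. Hence
\begin{equation}
\tau_{j+1}-\tau_j=\ln(\Lambda/j),\qquad \Lambda\equiv4L/\gamma .
\label{kinks}
\end{equation}
The turning point $\bar\tau_j$ lies midway between $\tau_j$ and $\tau_{j+1}$. For $j\gg1$, Stirling's formula gives
\[
\bar\tau_j=L+j\ln(\Lambda/j)+j-\tfrac12\ln(2\pi\Lambda).
\]
On the other hand, Eq.\ (\ref{J}) with $J\simeq1-\frac14(1-\mu)\{\ln[16/(1-\mu)]+1\}$ gives $\bar\tau_j=\tau_s+j\ln(\Lambda/j)+j$. Therefore
\begin{equation}
\tau_s=L-\frac12\ln\frac{8\pi L}{\gamma},\qquad\text{or}\qquad
e^{\tau_s}=\frac{2\sqrt\gamma\,(L/2)^\nu}{\pi\,\Gamma(1+\nu)\,\Delta}.
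\label{taus}
\end{equation}

There is an exact check. For $\gamma=1$, Eq.\ (\ref{bg}) is Painlev\'e III, whose regular solution has late squared amplitude $-(16/\pi\tau)\ln\cos(\theta_i/2)$ \cite{Its}. Our squared amplitude is $4\mu=16\tau_s/\pi\tau$ with $\tau_s=\ln(2/\pi\Delta)$. The two agree as $\Delta\to0$.

The axion number density is $(8/\pi)f^2mJ$. The present density therefore fixes the scale factor $a_s$ at $\tau_s$:
\begin{equation}
\Big(\frac{a_s}{a_c}\Big)^{n+1}=\frac{\pi}{8}\,\frac{\varrho_{\phi0}}{f^2m_0^2}\Big(\frac{a_0}{a_c}\Big)^3 .
\label{as}
\end{equation}
Since $fm_0$ is fixed by QCD, $a_s$ does not depend on $\Delta$. The same is true of the trapping epoch in \cite{Eroncel}.

\section{Perturbation evolution}

Let $\kappa=k/(am)=\kappa_s s^{-\beta}$. In the radiation-comoving gauge, the perturbation equation of \cite{Park} reads
\begin{equation}
{\cal D}\,\frac{\delta\phi}{f}=\frac12\theta'\delta_r'+\Big(q+\frac12\Big)\sin\theta\,\delta_r,\qquad
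{\cal D}\equiv\partial_\tau^2+\frac\gamma\tau\partial_\tau+\kappa^2+\cos\theta .
\end{equation}
Here $\delta_r=4C(\sin x/x-\cos x)$, $x=n\kappa\tau/\sqrt3$, and $C$ is the primordial curvature amplitude. The sound frequency is $w\equiv x'=\kappa/\sqrt3$. The adiabatic initial condition is $\delta\phi\to0$ as $\tau\to0$.

At fixed $\kappa_s$ the source acts when $x=O(L)$. Write $\delta\phi/f=u+\theta'\delta\tau$ with $\delta\tau=3\delta_r'/4\kappa^2$. Up to relative order $1/x$,
\[
{\cal D}(\theta'\delta\tau)=\kappa^2\theta'\delta\tau-2\sin\theta\,\delta\tau'+\theta'\delta\tau''=\tfrac12\theta'\delta_r'+\tfrac12\sin\theta\,\delta_r .
\]
The gravitational source is thus removed, leaving
\begin{equation}
{\cal D}u=-4qC\sin\theta\cos x .
\label{u}
\end{equation}
We work with $U=s^{\gamma/2}u$, whose equation has no friction term.

With $\mu$ and $\kappa$ frozen, the homogeneous equation is Lam\'e's. We use the following properties of Hermite's solutions \cite{WW,Greene}. Put $y=\mu-\kappa^2$. The product of the two Floquet solutions is proportional to $\sin^2(\theta/2)-y$, and they are unstable for $y>0$. In that band a half period $2K$ multiplies them by $-e^{\pm2KZ}$, and $U'/U=\pm Y$ at the turning points, where
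\begin{equation}
Z=E(\varphi|\mu)-\frac EK F(\varphi|\mu),\qquad \cos\varphi=\frac{\kappa}{\sqrt\mu},\qquad Y=\frac{\sqrt{y(1-y)}}{\kappa}.
\end{equation}
We set $Z=0$ outside the band.

Since $2J\le\mu K$, we have $d\ln(\kappa^2/\mu)/d\ln s\le\gamma-2\beta<0$. Every mode therefore enters the band and stays there while the mass grows. The total exponent is $\tau_s g$, with
\begin{equation}
g(\kappa_s)=\int_1^\infty Z\,ds .
\label{g}
\end{equation}
Let $D$ be the decaying homogeneous solution for $U$. Appendix \ref{A} shows that it can be normalized so that, inside the band,
\begin{equation}
D(\bar\tau_j)=(-1)^j\,Y^{-1/2}\exp\Big(-\int_{\tau_s}^{\bar\tau_j}Z\,d\tau\Big),
\label{D}
\end{equation}
with no further factor of order unity.

At late times $\mu\simeq(4/\pi)s^{-\gamma}$ and $\kappa$ are small. Write
\[
\theta=2\sqrt\mu\cos\Phi,\qquad U=\frac{2}{\sqrt\pi}(\delta\cos\Phi+\Pi\sin\Phi).
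\]
Then $\delta$ is the axion density contrast, up to terms of order $\delta_r$. Averaging the homogeneous equation over $\Phi$ gives
\begin{equation}
\delta'=\tfrac12\kappa^2\Pi,\qquad \Pi'=\tfrac12(\mu-\kappa^2)\delta .
\label{NR}
\end{equation}
Once $\kappa^2\ll\mu$, we have $Z=\kappa\sqrt\mu/2$ and $Y=\sqrt\mu/\kappa$. The growth still to come is
\begin{equation}
\zeta\equiv\int_\tau^\infty Z\,d\tau=\frac{2\kappa_s\tau_s}{\sqrt\pi\beta}\,s^{-\beta/2}.
\end{equation}
In this variable $Y^{-1/2}=Q(\zeta/2)^{p-1/2}$, where
\begin{equation}
p=\frac{n-2}{n-1},\qquad Q=\Big(\frac{\sqrt\pi\kappa_s}{2}\Big)^{1/2}\Big(\frac{\sqrt\pi\beta}{\kappa_s\tau_s}\Big)^{p-1/2}.
\end{equation}
Equation (\ref{NR}) becomes $\Pi=-Y\partial_\zeta\delta$ and $\partial_\zeta(Y\partial_\zeta\delta)=Y\delta$, with solutions $\zeta^pI_p(\zeta)$ and $\zeta^pK_p(\zeta)$. This form overlaps with Eq.\ (\ref{D}) where $\zeta\gg1$ and $\zeta\kappa^2/\mu\ll1$. Such a range exists for large $L$.

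Matching with $I_p\to e^\zeta/\sqrt{2\pi\zeta}$ gives
\begin{equation}
\delta_D=\pi Qe^{-\tau_sg}(\zeta/2)^pI_p(\zeta),\qquad
\Pi_D\to-\frac{\pi e^{-\tau_sg}}{\Gamma(p)Q}\quad(\zeta\to0).
\end{equation}
The driven solution is dominated by $\zeta^pK_p$, and freezes at a value $\delta_\infty$.

The Wronskian $DU'-D'U$ vanishes at $\tau=0$. Its derivative is $Ds^{\gamma/2}{\cal D}u$. At late times it equals $(4/\pi)(\delta_D\Pi-\Pi_D\delta)\to-(4/\pi)\Pi_D\delta_\infty$. Hence
\begin{equation}
\boxed{\;\delta_\infty=-\frac23\,qC\,\Gamma(p)\,Q\,e^{\tau_sg(\kappa_s)}\,{\cal S},\qquad
{\cal S}=\frac32\int D\,s^{\gamma/2}\sin\theta\cos x\,d\tau\;}
\label{law}
\end{equation}
The integral may be stopped once $D$ has become exponentially small. Later forcing adds to $\delta$ only terms without the exponential factor.

We now evaluate the seed ${\cal S}$ for fixed $\kappa_s<1$. Put $\lambda=\sqrt{1-\kappa_s^2}$ and $z=\tau-L$. On a kink, $\cos\theta=1-2\,{\rm sech}^2z$. This potential is reflectionless, and the decaying solution is $(\lambda+\tanh z)e^{-\lambda z}$. Each kink thus multiplies the coefficient of $e^{-\lambda\tau}$ in $D$ by $-(1+\lambda)/(1-\lambda)$.

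Near the separatrix, $Y\to\lambda$ and $Z\to\lambda-K^{-1}{\rm artanh}\,\lambda$. So Eq.\ (\ref{D}) contains exactly the same factor per kink, and we can continue it back to the first one:
\begin{equation}
D=-\frac{e^{-\lambda(L-\tau_s)}}{\sqrt\lambda\,(1-\lambda)}(\lambda+\tanh z)e^{-\lambda z},\qquad
\sin\theta=-2\,{\rm sech}\,z\tanh z .
\end{equation}
Let $I=\int e^{hz}{\rm sech}\,z\,dz=\pi/\cos(\pi h/2)$. Inserting $\tanh z$ or $\tanh^2z$ in this integral gives $hI$ or $(1+h^2)I/2$. For $h=-\lambda+iw$ it follows that
\begin{equation}
\int_{-\infty}^\infty {\rm sech}\,z\tanh z\,(\lambda+\tanh z)e^{hz}dz=\tfrac12(\kappa^2-w^2)I=\tfrac13\kappa^2I .
\label{overlap}
\end{equation}
Later kinks are suppressed by $O(L^{-\lambda})$. With Eq.\ (\ref{taus}) and $x_j\equiv x(\tau_j)$,
\begin{equation}
{\cal S}=\frac{1+\lambda}{\sqrt\lambda}\Big(\frac{\gamma}{8\pi L}\Big)^{\lambda/2}
{\rm Re}\,\frac{\pi e^{ix_1}}{\cos[\frac\pi2(\lambda-i\kappa_s/\sqrt3)]}\qquad(\kappa_s<1).
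\label{S1}
\end{equation}

Appendix \ref{B} treats the remaining wavenumbers. In the transition layer $|\kappa_s-1|\lesssim L^{-2/3}$ many kinks contribute. With relative error $O(1/\ln L)$,
\begin{gather}
e^{\tau_sg}{\cal S}=e^{\tau_s[g(1)+g'(1)(\kappa_s-1)]}\,
\frac{2\pi^{3/2}}{\sqrt b\,\cosh(\pi/2\sqrt3)}\sum_{j\ge1}{\rm Ai}(\xi_j)\cos x_j,
\label{S2}\\
\xi_j=b\,(\tau_j-2j+1-\tau_t),\qquad b=(2\beta/\tau_s)^{1/3},\qquad \tau_t=\tau_s+\tau_s(\kappa_s-1)/\beta .\nonumber
\end{gather}
Here $g'=dg/d\kappa_s$, and the sum is stopped at $\xi_j\gg1$, $j\ll L$. For fixed $\kappa_s>1$, the seed is a sum over acoustic resonances and is of order $\sqrt L$; see Eq.\ (\ref{S3}).

Finally we include the saturation of the mass. Let $\zeta_c$ be the power-law value of $\zeta$ at $a_c$, and assume $\zeta_c\ll1$. For small $\zeta$,
\[
\frac{\delta}{\delta_\infty}\simeq1-\frac{\Gamma(1-p)}{\Gamma(1+p)}\Big(\frac\zeta2\Big)^{2p},\qquad \zeta^{2p}\propto a^{-2q},
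\]
and $\Pi$ is constant. Equation (\ref{NR}) then gives $d\delta/d\ln a\propto X^{-1/2}$. Integrating through the transition,
\begin{equation}
\frac{\delta_\phi}{\delta_\infty}=1+\frac{\Gamma(1-p)}{\Gamma(1+p)}\Big(\frac{\zeta_c}{2}\Big)^{2p}
\Big[{\rm arsinh}\big((a/a_c)^{2q}\big)-X^{-1/2}\Big]+O(\zeta_c^2).
\label{cross}
\end{equation}

\section{Results}

The seed and $Q$ are only powers of $L$. The outline of the pyramid is therefore $\ln|\delta_\infty/C|=\tau_sg(\kappa_s)+O(\ln L)$ on the envelope. Appendix \ref{C} proves the following.

\medskip
\noindent{\bf Proposition.} {\it For every $q>1/2$, the function $g$ is strictly concave on $(0,1]$ and has $g'<0$ on $[1,\infty)$. It has a unique maximum $g_p$, attained at some $\kappa_p\in(0,1)$. As $q\to\infty$, $g$ tends to $1-\sqrt{1-\kappa_s^2}+\kappa_s\arccos\kappa_s$ for $\kappa_s\le1$, and to $1$ for $\kappa_s\ge1$.}
\medskip

For QCD, the quadrature in Appendix \ref{C} gives
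\begin{equation}
\kappa_p\simeq0.972,\qquad g_p\simeq1.0725,\qquad g(1)\simeq1.0693,\qquad g'(1)\simeq-0.338 .
\label{numbers}
\end{equation}
Since $\kappa_p<1$, Eq.\ (\ref{S1}) describes the peak as $\Delta\to0$. The envelope there is
\begin{equation}
|\delta_\infty|_{\rm peak}\simeq6.8\,|C|\,\tau_s^{-0.42}e^{1.0725\,\tau_s}\;\propto\;\Delta^{-1.0725}\,[\ln(1/\Delta)]^{-0.33}.
\label{peak}
\end{equation}
The height is thus not a pure power of $\Delta$. The logarithm lowers the local slope of Eq.\ (\ref{peak}) to $1.05$ at $\Delta=10^{-8}$, close to the fitted value of \cite{Park}. The oscillations under the envelope record the phase $x_1$ of the sound wave when the field first passes the minimum.

We take the parameters of \cite{Park}: $fm_0=5.8\times10^{-3}\,{\rm GeV}^2$, $a_c=1.565\times10^{-12}a_0$, $\Omega_\phi h^2=0.12$, and $k_c=a_cH_c=(1.498\times10^5\,{\rm AU})^{-1}$. Equation (\ref{as}) gives $a_c/a_s=11.50$. Using $k/k_c=n(a_c/a_s)\kappa_s\tau_s$ and $m_0=nH_c(a_c/a_s)^n\tau_s$, we find
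\begin{equation}
\frac k{k_c}=70.2\,\kappa_s\tau_s,\qquad m_0=0.102\,\tau_s\ {\rm meV},\qquad
\frac{2\pi a_0}{k}=\frac{1.36\times10^3\,{\rm AU}}{\kappa_s}\,\frac{\rm meV}{m_0}.
\label{mass}
\end{equation}
Asymptotically, the peak wavelength is $1.40\times10^3\,{\rm AU}\,({\rm meV}/m_0)$, and the logarithm of the height is $m_0/(0.095\,{\rm meV})$. Also $\zeta_c=2.66\times10^{-3}\kappa_s\tau_s$, so the expansion applies for $1\ll L\ll400$.

For $\Delta\ge10^{-14}$ we have $L(1-\kappa_p^2)^{3/2}<0.5$. The peak then lies inside the transition layer, and Eq.\ (\ref{S2}) is the appropriate formula. Its envelope is
\begin{equation}
|\delta_\infty|=11.9\,|C|\,\tau_s^{-0.137}\,e^{\tau_s[1.0693-0.338(\kappa_s-1)]}\,\Sigma,\qquad
\Sigma=\Big|\sum_j{\rm Ai}(\xi_j)e^{i\tau_j/\sqrt3}\Big| .
\label{env}
\end{equation}
Keeping only the first term, the maximum satisfies $-{\rm Ai}'(\xi_1)/{\rm Ai}(\xi_1)=\beta|g'(1)|/b$.

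Table \ref{T} compares this position with Table I of \cite{Park}. It also gives the height at their tabulated wavenumber and their final time $a=3.01a_c$. We use four terms of $\Sigma$, the factor (\ref{cross}), and the standard $\delta_{\rm CDM}=6C(\ln x+\gamma_E-\frac12)$ \cite{Servant}.

\begin{table}[h]
\caption{The analytic law and the numerical results of \cite{Park}. No parameter is adjusted.}
\label{T}
\begin{tabular}{c|cccc|cc|cc}
\hline
 & & & & & \multicolumn{2}{c|}{$k_{\rm peak}/k_c$} & \multicolumn{2}{c}{$|\delta_\phi/\delta_{\rm CDM}|$}\\
$\Delta$ & $L$ & $\tau_s$ & $\Sigma$ & Eq.\ (\ref{cross}) & here & \cite{Park} & here & \cite{Park}\\
\hline
$10^{-3}$ & 9.36 & 6.70 & 0.182 & 1.01 & 610 & 527 & $40$ & $66.8$\\
$10^{-5}$ & 14.20 & 11.34 & 0.253 & 1.03 & 940 & 896 & $5.7\times10^{3}$ & $6.88\times10^{3}$\\
$10^{-8}$ & 21.35 & 18.28 & 0.186 & 1.06 & 1430 & 1340 & $7.9\times10^{6}$ & $8.35\times10^{6}$\\
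$10^{-11}$ & 28.42 & 25.21 & 0.208 & 1.10 & 1910 & 1848 & $1.25\times10^{10}$ & $1.22\times10^{10}$\\
$10^{-14}$ & 35.46 & 32.14 & 0.205 & 1.14 & 2380 & 2335 & $2.0\times10^{13}$ & $3.48\times10^{13}$\\
\hline
\end{tabular}
\end{table}

Over the first four rows the heights converge, differing by about $40\%$, $17\%$, $5\%$ and $2\%$. This is better than the formal error of Eq.\ (\ref{S2}) guarantees.

The last row departs from the trend, and does so within the numerical data as well: the successive slopes of the published heights are $1.01$, $1.03$, $1.05$ and $1.15$. Rounding is a possible cause, because $10^{-14}\pi$ is only about seventy units in the last place of $\pi$ in double precision. We have not tested this explanation.

On the small-scale side, $\kappa_s\gg1$, the mode enters the band when $\mu\ll1$. Then $Z=\frac12\kappa\sqrt{\mu-\kappa^2}$, and the variable $\kappa^2/\mu$ turns Eq.\ (\ref{g}) into a beta function:
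\begin{equation}
g\simeq\frac{2n}{\pi(n-3)}\,B\Big(\frac{n-1}{2(n-3)},\frac32\Big)\Big(\frac{\pi\kappa_s^2}{4}\Big)^{-1/(n-3)} .
\label{tail}
\end{equation}
For QCD this is $1.16\,\kappa_s^{-0.645}$. The seed comes from the resonance at $\kappa=\sqrt3$ found by Sikivie and Xue \cite{Sikivie}:
\begin{equation}
{\cal S}\simeq3\sqrt{2\tau_r/\beta}\,\cos\chi_0,\qquad \tau_r=\tau_s(\kappa_s/\sqrt3)^{1/\beta},
\label{SX}
\end{equation}
where the phase $\chi_0$ varies rapidly with $k$. These forms can be used in Eq.\ (\ref{law}) while $\tau_sg\gg1$ and $\zeta_c\ll1$.

\section{Discussion}

The pyramid forms in three steps. The first passages of the field through the minimum imprint the sound wave on the axion. The Lam\'e instability amplifies the imprint. The growing mass then freezes the density contrast.

The result is the same on any slicing tied to the radiation or the metric. Changing between such slicings adds $\dot\varrho_\phi\delta t/\varrho_\phi$, which lacks the factor $e^{\tau_sg}$. This accounts for the gauge insensitivity noted in \cite{Park}.

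A small field amplitude does not justify dropping the self-interaction. The correct condition is that the remaining growth exponent be small. For example, take $\Delta=10^{-11}$ and $\kappa_s=5$. Equation (\ref{tail}) gives an amplification of order $10^4$, all of it after $m/H\simeq5\times10^4$, when the amplitude of $\theta$ is below $0.08$. A harmonic WKB continuation, such as that of \cite{Park}, omits whatever growth remains when it is switched on. Equation (\ref{NR}) retains this growth and has no rapid oscillations.

Like the spectra of \cite{Park}, our law is a linear transfer function. For an rms curvature perturbation of $4.6\times10^{-5}$, the peak reaches unity near $\Delta\simeq10^{-4}$. For smaller $\Delta$ the condensate fragments, and a nonlinear treatment such as \cite{Amnesia} is needed. We have not treated a constant mass or a varying $g_*$. The latter changes the constants in Eq.\ (\ref{mass}), although Ref.\ \cite{Park} finds that it has little effect on the height and physical wavelength at fixed $\Delta$.

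\appendix
\section{Adiabatic transport}
\label{A}

There are $O(L)$ oscillations, so an error of order $1/L$ in each would change the prefactor. We show that such errors are absent.

Consider the step between two turning points. Fix $\mu$ and $\kappa$ at the zero crossing $\tau_j$, and put $z=\tau-\tau_j$ and $\varepsilon=1/\tau_j$. Time enters the equations only through $\gamma\varepsilon/(1+\varepsilon z)$ and $(1+\varepsilon z)^{-\beta}$. The equations are therefore invariant under $(z,\theta,\varepsilon)\to(-z,-\theta,-\varepsilon)$, which exchanges the two turning points.

It follows that the duration of the step and $\int Z\,d\tau$ are even in $\varepsilon$, while the change of $\ln(J\tau^\gamma)$ is odd. The linear term of that change vanishes by adiabatic invariance, so the change is $O(\varepsilon^3)$.

The transfer matrix $M$ for $(U,U')$ has unit determinant and obeys $M(-\varepsilon)=\sigma_3M(\varepsilon)^{-1}\sigma_3$, with $\sigma_i$ the Pauli matrices. Let $R$ have columns $(2Y)^{-1/2}(1,\pm Y)^T$, so that $\sigma_3R=R\sigma_1$. Then $N=R_{\rm final}^{-1}MR_{\rm initial}$ has unit determinant, and
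\begin{equation}
N(-\varepsilon)=\sigma_1N(\varepsilon)^{-1}\sigma_1=
\begin{pmatrix}N_{11}&-N_{21}\\-N_{12}&N_{22}\end{pmatrix}.
\end{equation}
The diagonal entries are thus even in $\varepsilon$, and equal $-e^{\pm2KZ}[1+O(\varepsilon^2)]$. The off-diagonal entries are $O(\varepsilon)$. They change the multipliers only by $O(\varepsilon^2/KZ)$. Multiplying the steps gives Eq.\ (\ref{D}).

Near the separatrix the effective small parameter is $\varepsilon/(1-\mu)\sim1/j$. The steps beyond the $j$th then give a total error $O(1/j)$, up to logarithms. Freezing the coefficients over the first $j$ kinks gives an error $O(j^2\ln^2L/L)$. Matching at $j\sim L^{1/3}$ makes both errors vanish as $L\to\infty$, in Eq.\ (\ref{taus}) as well as in Eq.\ (\ref{S1}).

At late times the accumulated error is $\int d\tau/(Z\tau^2)=O(1/\zeta)$, which is small in the Bessel overlap region.

\section{The seed at shorter wavelengths}
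\label{B}

\subsection{Transition layer}

The frozen half-period matrix is
\begin{equation}
M=-\begin{pmatrix}\cosh2KZ&Y^{-1}\sinh2KZ\\Y\sinh2KZ&\cosh2KZ\end{pmatrix}.
\end{equation}
For $\mu\to1$ and $y\to0$, we have $Y\simeq\sqrt y$ and $2KZ\simeq(2K-2)\sqrt y$. So $-M$ propagates the equation $\partial_{\hat\tau}^2\Psi=y\Psi$ over the shortened time $2K-2$.

The same delay holds for the first few kinks. At $\kappa=1$ the kink solutions are $\tanh z$ and $z\tanh z-1$. They map an incoming linear function $\Psi(z)$ to $-\Psi(z-2)$, and the coefficient of $-\tanh z$ is $\Psi(-1)$.

After $j$ kinks, therefore, $D=(-1)^j\Psi(\hat\tau)$ with $\hat\tau=\tau-2j$. Close to the $j$th kink,
\[
D\simeq(-1)^j\,\Psi(\tau_j-2j+1)\tanh z .
\]

In the layer, $\kappa^2\simeq1-b^3(\tau-\tau_t)$ and $\mu\simeq1-4\gamma j/\tau_s$. Hence
\begin{equation}
y=b^3(\hat\tau-\tau_t)-8j/(n\tau_s).
\end{equation}
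The layer has width $L^{1/3}$ and contains $O(L^{1/3}/\ln L)$ kinks. The last term is thus of relative order $1/\ln L$, and $\Psi\propto{\rm Ai}(\xi)$ with $\xi=b(\hat\tau-\tau_t)$.

To normalize $\Psi$, let $\lambda_+=\sqrt{\max(0,1-\kappa_s^2)}$. Up to $O(1/\ln L)$, for $\xi>0$,
\[
\int_{\tau_s}^\tau Z\,d\tau=\frac23\xi^{3/2}-\frac{\tau_s\lambda_+^3}{3\beta},\qquad
\tau_sg=\tau_s[g(1)+g'(1)(\kappa_s-1)]-\frac{\tau_s\lambda_+^3}{3\beta}.
\]
The second relation is derived in Appendix \ref{C}. The terms in $\lambda_+^3$ cancel in $e^{\tau_sg}D$. Matching to Eq.\ (\ref{D}), with $Y=b\sqrt\xi$, gives
\[
e^{\tau_sg}\Psi=2\sqrt{\pi/b}\;e^{\tau_s[g(1)+g'(1)(\kappa_s-1)]}\,{\rm Ai}(\xi).
\]
On the $j$th kink, $\sin\theta=2(-1)^j{\rm sech}\,z\tanh z$. Applying Eq.\ (\ref{overlap}) at $\lambda=0$ to each kink yields Eq.\ (\ref{S2}).

\subsection{Initially stable modes}

For $y<0$ put $P=\mu\,{\rm sn}^2z-y$ and $W=\kappa\sqrt{y(y-1)}$. The Bloch solution and its frequency are
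\[
\psi=\sqrt P\exp\Big(i\int_0^z\frac{W}{P}dz\Big),\qquad \Omega=\frac1K\int_0^K\frac WP\,dz .
\]
The Airy connection at the band edge doubles the amplitude in Eq.\ (\ref{D}). Conservation of the Wronskian then gives $D=2W^{-1/2}{\rm Re}(e^{i\chi}\psi)$ with a real phase $\chi$.

The integral ${\cal S}$ is dominated by the times at which
\begin{equation}
\chi_l'\equiv\Omega\mp w-(2l+1)\pi/2K=0,\qquad l\in\mathbb Z .
\end{equation}
At such a time $G=\psi\sin\theta\,e^{\mp iwz}$ has period $2K$. We find its mean by contour integration.

Let $K'=K(1-\mu)$. The shift $z\to z+2iK'$ reverses $\sin\theta$ and multiplies $\psi$ by
\[
\rho=e^{-2K'\widetilde\Omega},\qquad \widetilde\Omega=\frac1{K'}\,{\rm PV}\!\int_0^{K'}\frac{W\,dt}{P(it)} .
\]
The multiplier is positive, since $\psi$ is real on the imaginary axis and has one zero and one pole per period there.

Near $z=iK'+\eta$, write $\cos\theta=-2/\eta^2+c_0+\dots$. The mode equation and the background equation give
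\[
\psi=\frac{\psi_0}{\eta}\Big[1+\frac{\kappa^2+c_0}{2}\eta^2+\dots\Big],\qquad
\sin\theta=\frac{\pm2i}{\eta^2}\Big[1-\frac{c_0}{2}\eta^2+\dots\Big].
\]
The identity $\psi(z)\psi(-z)=P$ gives $|\psi_0|^2=\rho$. The residue of $G$ therefore has modulus $\sqrt\rho\,e^{\pm wK'}(\kappa^2-w^2)$. Integrating around the rectangle of width $2K$ and height $2K'$,
\[
\Big|\int_{-K}^KG\,dz\Big|=\frac{\pi(\kappa^2-w^2)}{\cosh[K'(\widetilde\Omega\mp w)]}.
\]
Stationary phase now gives
\begin{equation}
{\cal S}=\sum_{\rm resonances}\frac{\pi\kappa^2}{2K\cosh[K'(\widetilde\Omega\mp w)]}
\sqrt{\frac{2\pi}{WJ|\chi_l''|}}\;\cos\chi_l\qquad(\kappa_s>1).
\label{S3}
\end{equation}
The phases $\chi_l$ vary rapidly with $k$, and we do not evaluate them. We exclude the exceptional $\kappa_s$ at which resonances merge or touch the band edge. Resonances accumulate at the separatrix, but their weights fall as $e^{-K}$ times a power of $K$, so the sum converges.

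For $\kappa_s\gg1$, the dominant term has $\sqrt{1+\kappa^2}-w=1$, that is, $\kappa=\sqrt3$. There $2K=\pi$, $W=6$, $J=\pi\mu/4$ and $|\chi_0''|=\beta/2\tau_r$, and the hyperbolic cosine equals $2/\sqrt{3\mu}$. This gives Eq.\ (\ref{SX}). The same result follows directly from the harmonic form $D=2(1+\kappa^2)^{-1/4}\cos\int\sqrt{1+\kappa^2}\,d\tau$.

\section{The growth exponent}
\label{C}

\subsection{Proof of the Proposition}

Let $\alpha=\arcsin\sqrt y$ in the band, and set $\alpha=\varphi=0$ outside it. Let $\alpha_s$ be the value at $s=1$, and let $v=a_s/a=s^{-1/n}$. Along the evolution, $s\,d\mu/ds=-2\gamma J/K$ and $s\,d\kappa/ds=-\beta\kappa$.

The function ${\cal A}=E(\varphi|\mu)-(1-\mu)F(\varphi|\mu)-\kappa\alpha$ satisfies $\partial_\kappa{\cal A}=-\alpha$ and $\partial_\mu{\cal A}=F/2$. Hence
\[
\frac{d(s{\cal A})}{ds}=Z-\frac1n\Big(\kappa\alpha+\frac{JF}{K}\Big).
\]
Since $0\le s{\cal A}\le sJ\to0$, integration gives
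\begin{equation}
g=\kappa_s\alpha_s-\sin\alpha_s+1+\int_0^1h_0\,dv,\qquad h_0\equiv\frac{\kappa_s\alpha}{v^2}+\frac FK-1 .
\label{g2}
\end{equation}
As $n\to\infty$ at fixed $v<1$, we have $\mu\to0$ and $\kappa^2/\mu\to0$. So $h_0\to0$, and it does so boundedly. This proves the stated limit.

Next put $e=1-E/K\in(0,1)$. Direct differentiation gives
\begin{equation}
\partial_\kappa Z=\frac{J/K-\kappa^2}{\sqrt{y(1-y)}},\qquad
\partial_\kappa^2Z=-\kappa\,\frac{y(1-e)+e(1-y)}{[y(1-y)]^{3/2}}<0 .
\end{equation}
For $\kappa_s\le1$ the mode is in the band at all $s>1$. Hence $g$ is strictly concave on $(0,1]$.

We have $\kappa_sg'=\int\kappa\,\partial_\kappa Z\,ds$. To eliminate its $\kappa^3$ term, use
\[
s\frac{d\alpha}{ds}=\frac{\beta\kappa^2-\gamma J/K}{\sqrt{y(1-y)}},\qquad
\int\kappa s\,d\alpha=-\kappa_s\alpha_s-\frac1n\int\kappa\alpha\,ds .
\]
The result is
\begin{equation}
\beta g'=\alpha_s-\int_{\rm band}h_1\,dv,\qquad h_1\equiv\frac1{v^2}\Big[\frac{2J}{K\sqrt{y(1-y)}}-\alpha\Big].
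\label{gp}
\end{equation}
For $\kappa_s\ge1$ we have $\alpha_s=0$ and $\kappa\ge J$. Since $\alpha<\tan\alpha$, it follows that $\alpha\sqrt{y(1-y)}<y\le\mu-J^2$. To prove $g'<0$ it is therefore enough to show that $\mu-J^2\le2J/K$.

Put $c=\sqrt{1-\mu}$ and
\[
{\cal B}=\frac J\mu=\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{\cos^2t+c^2\sin^2t}} .
\]
The denominator is at most $1$ and at most $\cos t+c\sin t$. So ${\cal B}\ge\pi/4$ and ${\cal B}\ge1-c$. The arithmetic-geometric mean gives $K\le\pi/(2\sqrt c)$, whence $2{\cal B}/K\ge\sqrt c$.

It thus suffices that $1-\mu{\cal B}^2\le\sqrt c$, or equivalently
\[
(1+c)(1+\sqrt c)\,{\cal B}^2\ge1 .
\]
For $c\ge1/4$ the left side is at least $(15/8)(\pi/4)^2>1$. For $c\le1/4$ it is at least
\[
(1+c)(1+2c)(1-c)^2\ge(1-c/4)(1+c/2)\ge1 .
\]
Thus $g'<0$ on $[1,\infty)$. Together with concavity, $g>0$ and $g(0^+)=0$, this proves the Proposition.

Equation (\ref{gp}) also gives the expansion used in Appendix \ref{B}. Near the separatrix,
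\[
y\simeq1-\kappa_s^2+\frac{\beta}{2\gamma}(1-\mu)\ln\frac1{1-\mu},\qquad \frac{2J}{K}\,dv=\frac{v\,d\mu}{n+1}.
\]
The integral of $h_1$ therefore differs from its value at $\kappa_s=1$ by $O(|\kappa_s-1|^{1/2}/|\ln|\kappa_s-1||)$. The term $\alpha_s\simeq\lambda_+$ integrates to $-\lambda_+^3/3\beta$ in $g$.

\subsection{Values for QCD}

For $n=6.1$, use $v=J^{1/7.1}$ and $\kappa=\kappa_sv^{5.1}$. The integrands are:
\begin{center}
\begin{tabular}{c|ccccccccc}
\hline
$\mu$ & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9\\
$v$ & .7001 & .7734 & .8206 & .8565 & .8861 & .9117 & .9347 & .9561 & .9769\\
\hline
$h_0$, $\kappa_s=0.97$ & .2107 & .1870 & .1460 & .0928 & .0281 & $-.0493$ & $-.1425$ & $-.2574$ & $-.4102$\\
$h_0$, $\kappa_s=1$ & .2101 & .1804 & .1327 & .0722 & $-.0007$ & $-.0875$ & $-.1919$ & $-.3218$ & $-.4991$\\
$h_1$, $\kappa_s=0.97$ & .197 & .341 & .480 & .619 & .760 & .906 & 1.060 & 1.233 & 1.454\\
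$h_1$, $\kappa_s=1$ & .210 & .366 & .517 & .669 & .827 & .996 & 1.186 & 1.426 & 1.823\\
\hline
\end{tabular}
\end{center}
We use the small-$\mu$ expansion for $\mu<0.1$, Simpson's rule in $v$ on these nodes, and finer nodes for $\mu>0.9$. Listing the boundary term first and then these three ranges,
\begin{align*}
g(0.97)&\simeq0.99509+0.07428+0.01556-0.01244\simeq1.0725,\\
g(1)&\simeq1+0.07577+0.00892-0.01535\simeq1.0693,\\
\beta g'(0.97)&\simeq0.2456-0.0225-0.1745-0.0370\simeq0.012,\\
\beta g'(1)&\simeq0-0.0240-0.1938-0.0647=-0.2825 .
\end{align*}
The last digit of each result is uncertain. Near $\kappa_s=0.97$ the slope of $\beta g'$ is about $-5$, of which $-4.1$ comes from $\alpha_s$. This locates the maximum and gives Eq.\ (\ref{numbers}).

\end{document}
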